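\documentclass[12pt,twoside,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\e}{{\varepsilon}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hankel forms via exponentials]{Hankel bilinear forms on generalized
Fock-Sobolev spaces via exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascante, F\`abrega and Pascuas which
describes the bounded Hankel bilinear forms on the Fock-Sobolev spaces with
weights $(1+|z|)^\rho e^{-\frac\alpha2|z|^{2\ell}}$ on $\C^n$, $\ell\ge1$,
in the whole range of the parameters. The Bergman kernel of these spaces is a
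superposition of exponentials with respect to a positive measure, and we show
that it therefore suffices to test a form on exponentials. Asymptotic
expansions of Mittag-Leffler functions, Littlewood-Paley formulas and the
boundedness of the Bergman projection are not needed.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the
characterization, due to Cascante, F\`abrega and Pascuas \cite{CFP}, of the
bounded Hankel forms on generalized Fock-Sobolev spaces.

Fix a real number $\ell\ge1$, and let $dV$ be the multiple of Lebesgue measure
on $\C^n$ which gives mass one to the unit ball. For $1\le p\le\infty$,
$\alpha\ge0$ and $\rho\in\R$, the space $L^p_{\alpha,\rho}$ is defined by
the norm
\[
\|f\|_{L^p_{\alpha,\rho}}
:=\bigl\|f(w)(1+|w|)^\rho e^{-\frac\alpha2|w|^{2\ell}}\bigr\|_{L^p(dV)}.
\]
When $\alpha>0$, its entire functions form the generalized Fock-Sobolev space
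$F^p_{\alpha,\rho}$, and $\mathfrak f^\infty_{\alpha,\rho}$ stands for the
closed span of the monomials in $F^\infty_{\alpha,\rho}$. The index $\rho$ is
dropped if it is zero, $p'$ is the exponent conjugate to $p$, and
\[
\langle f,g\rangle_\alpha
:=\int_{\C^n}f(w)\overline{g(w)}\,e^{-\alpha|w|^{2\ell}}dV(w).
\]

Let $E$ be the algebra of those entire functions $f$ for which
$|f(w)|\le Ce^{C|w|^\ell}$, with $C$ depending on $f$. A bilinear form
$\Lambda$ on $E\times E$ is called a Hankel form if
$\Lambda(f,g)=\Lambda(fg,1)$ for all $f,g\in E$. The result to be proved is
the following.

\begin{thm}[{\cite[Theorem 1.1]{CFP}}]\label{thm:main}
Let $1\le p\le\infty$, $\alpha,\beta>0$, $\rho,\eta\in\R$, and put
\[
\gamma:=\tfrac{\alpha+\beta}2,\qquad \tau:=\rho+\eta.
\]
For a Hankel form $\Lambda$ on $E\times E$ the following are equivalent:
\begin{enumerate}
\item $|\Lambda(f,g)|\lesssim
\|f\|_{F^p_{\alpha,\rho}}\|g\|_{F^{p'}_{\beta,\eta}}$, for $f,g\in E$.
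\item There is $b\in F^\infty_{\gamma/2,-\tau}$ with
$\Lambda(f,g)=\langle fg,b\rangle_\gamma$, for $f,g\in E$.
\end{enumerate}
If they hold, then, for a suitable $\varphi\in L^\infty_{0,-\tau}$, the formula
$\widetilde\Lambda(f,g):=\langle fg,\varphi\rangle_\gamma$ gives a bounded
extension of $\Lambda$ to $L^p_{\alpha,\rho}\times L^{p'}_{\beta,\eta}$, and
\[
\|\Lambda\|\simeq\|\widetilde\Lambda\|\simeq\|b\|_{F^\infty_{\gamma/2,-\tau}}.
\]
\end{thm}

As in \cite{CFP}, a weak factorization follows. Here $X\odot Y$ denotes the
space of all sums $\sum_jf_jg_j$, $f_j\in X$, $g_j\in Y$, with
$\sum_j\|f_j\|_X\|g_j\|_Y<\infty$, normed by the infimum of the last
expression.

\begin{cor}\label{cor:weak}
With the parameters of Theorem \ref{thm:main}, and with equivalent norms,
\[
F^p_{\alpha,\rho}\odot F^{p'}_{\beta,\eta}
=F^1_{\alpha,\rho}\odot\mathfrak f^\infty_{\beta,\eta}
=F^1_{\alpha+\beta,\rho+\eta}.
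\]
\end{cor}

The difficulty in Theorem \ref{thm:main} is to estimate $b$ in terms of
$\|\Lambda\|$. Formally $\overline{b(z)}=\Lambda(K_\gamma(\cdot,z),1)$, where
\[
K_\gamma(w,z)=\sum_{\nu\in\N^n}
\frac{w^\nu\overline z^\nu}{\|w^\nu\|^2_{F^2_\gamma}}
\]
is the Bergman kernel of $F^2_\gamma$, so one has to split this kernel into
products. For $\ell=1$ it is an exponential, and Janson, Peetre and Rochberg
\cite{JPR} split it into two exponentials. For integer $\ell$ and $n=1$,
Cascante, F\`abrega, Pascuas and Pel\'aez \cite{CFPP} divide it by
$e^{\frac\gamma2(w\overline z)^\ell}$. In the general case, \cite{CFP} obtains
a sum of $n+1$ products from the asymptotic expansions of Mittag-Leffler
functions in sectors. The factors are estimated by means of a Littlewood-Paley
formula, and the argument also rests on the kernel estimates and projection
theorems of \cite{BEY,CFP0}, on interpolation and on duality. The later work
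of Bommier-Hato \cite{Bo} on operator-valued symbols is based on
Mittag-Leffler asymptotics as well.

We use instead, for every $\ell\ge1$, the test functions of the case $\ell=1$:
\[
e_\zeta(w):=e^{w\overline\zeta},\qquad
w\overline\zeta:=w_1\overline\zeta_1+\dots+w_n\overline\zeta_n.
\]
They belong to $E$ and satisfy $e_\zeta=e_{\theta\zeta}\,e_{(1-\theta)\zeta}$.
The next theorem says that the Bergman kernel is a superposition of these
products, with the bounds that Theorem \ref{thm:main} requires.

\begin{thm}\label{thm:decomp}
Let the parameters be as in Theorem \ref{thm:main}, and let
$\theta:=\frac\alpha{\alpha+\beta}$. There is a positive measure $\mu$ on
$(0,\infty)$ such that
\begin{equation}\label{eqn:moments}
\int_0^\infty t^{|\nu|}\,d\mu(t)=\frac{\nu!}{\|w^\nu\|^2_{F^2_\gamma}}
\qquad(\nu\in\N^n),
\end{equation}
that is, $K_\gamma(w,z)=\int_0^\infty e_{tz}(w)\,d\mu(t)$. Moreover, for
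$\zeta,z\in\C^n$,
\begin{gather}
\label{eqn:factor}
\|e_{\theta\zeta}\|_{F^p_{\alpha,\rho}}
\|e_{(1-\theta)\zeta}\|_{F^{p'}_{\beta,\eta}}
\simeq\|e_\zeta\|_{F^1_{2\gamma,\tau}},\\
\label{eqn:average}
\int_0^\infty\|e_{tz}\|_{F^1_{2\gamma,\tau}}\,d\mu(t)
\lesssim(1+|z|)^\tau e^{\frac\gamma4|z|^{2\ell}}.
\end{gather}
\end{thm}

For instance, $\mu$ is a point mass at $t=\gamma$ if $\ell=1$, and a multiple
of $t^ne^{-t^2/(4\gamma)}dt$ if $\ell=2$.

The existence of $\mu$ is classical. Indeed, $K_\gamma(w,z)$ is a multiple of
$M^{(n)}(\gamma^{1/\ell}w\overline z)$, where
$M(\lambda)=\sum_k\lambda^k/\Gamma(1+k/\ell)$ (see \cite{BEY}), and
$M(-\lambda)$ is the Laplace transform of a positive measure by a theorem of
Feller and Pollard \cite{Po}. We include the usual derivation from the
one-sided stable law. The idea of splitting exponentials is that of
\cite{JPR}, and our choice of $\varphi$ comes from the dilation argument in
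\cite[Section 3]{CFPP}. What seems to be new is the use of $\mu$ in this
problem, together with the estimate \eqref{eqn:average}, which will follow from
Parseval's identity because $|e_\zeta|=|e_{\zeta/2}|^2$. Apart from basic real
and complex analysis, the proof of Theorem \ref{thm:main} uses only Stirling's
formula and Bernstein's theorem on completely monotone functions.

Section \ref{sec:prelim} contains the elementary facts on monomials and
exponentials that we need. Theorem \ref{thm:decomp} is proved in Section
\ref{sec:decomp}, and Theorem \ref{thm:main} and Corollary \ref{cor:weak} are
deduced from it in Section \ref{sec:main}.

We write $\N=\{0,1,2,\dots\}$ and use multi-index notation. The symbols
$\lesssim$ and $\simeq$ denote one-sided and two-sided inequalities up to
positive constants which depend only on $n$, $\ell$ and the other fixed
parameters.

\section{Monomials and exponentials in $F^p_{\alpha,\rho}$}\label{sec:prelim}

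\subsection{On the Gamma function}\quad\par

By Stirling's formula, $\Gamma(y+c)\simeq(1+y)^{c-\frac12}(y/e)^y$, uniformly
for $y\ge0$ and $c$ in a compact subset of $(0,\infty)$. Hence, in the same
range,
\begin{align}
\label{eqn:shift}
\Gamma(y+c)&\simeq(1+y)^{c-1}\,\Gamma(1+y),\\
\label{eqn:double}
\frac{\Gamma(2y+c)}{\Gamma(y+c)}&\simeq\frac{4^y\,\Gamma(1+y)}{\sqrt{1+y}}.
\end{align}
We also need a standard comparison with the exponential series.

\begin{lem}\label{lem:series}
For each $s\in\R$,
\[
\sum_{k=0}^\infty\frac{(1+k)^s\,x^{k/\ell}}{\Gamma(1+k/\ell)}
\lesssim(1+x)^se^x\qquad(x\ge0).
\]
\end{lem}

\begin{proof}
The sum increases with $x$, so we may suppose that $x\ge1$. For any fixed
integer $d$, positive or negative,
\[
S_d:=\sum_{j=0}^\infty\Bigl(\frac{1+j}x\Bigr)^d\,\frac{x^j}{j!}\lesssim e^x,
\]
since the terms with $j\ge d$ are comparable to $x^{j-d}/(j-d)!$ and the
finitely many others are bounded. Write $k/\ell=j+\e$, with $j\in\N$ and
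$0\le\e<1$. Each $j$ occurs at most $\ell+1$ times and, by \eqref{eqn:shift},
the $k$-th term of our sum is comparable to
$x^s\bigl(\frac{1+j}x\bigr)^{s-\e}\frac{x^j}{j!}$. If $d\ge|s|+1$, then
$r^{s-\e}\le r^d+r^{-d}$ for all $r>0$, so the sum is
$\lesssim x^s(S_d+S_{-d})\lesssim x^se^x$.
\end{proof}

\subsection{The monomials}\quad\par

Let $\gamma>0$ and $k=|\nu|$. The monomials are orthogonal on each sphere
centered at the origin, and the mean of $|w^\nu|^2$ over the unit sphere is
$\Gamma(n)\,\nu!/\Gamma(n+k)$ (see \cite[\S1.4]{Ru}). Thus, in polar
coordinates,
\begin{equation}\label{eqn:polar}
\int_{\C^n}|w^\nu|^2|w|^se^{-\gamma|w|^{2\ell}}dV(w)
=\frac{n!\,\nu!\,\Gamma(q)}{\ell\,\Gamma(n+k)\,\gamma^q},
\quad\text{if }q:=\tfrac{2n+2k+s}{2\ell}>0.
\end{equation}
In particular,
\begin{equation}\label{eqn:mk}
\|w^\nu\|^2_{F^2_\gamma}=\frac{\nu!}{m_k},\qquad\text{where}\quad
m_k:=\frac{\ell\,\gamma^{(n+k)/\ell}\,\Gamma(n+k)}
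{n!\,\Gamma\bigl(\frac{n+k}\ell\bigr)}.
\end{equation}
Moreover, for each $\tau\in\R$,
\begin{equation}\label{eqn:weighted}
\|w^\nu\|^2_{F^2_{\gamma,\tau/2}}
\lesssim(1+k)^{\frac\tau{2\ell}}\,\frac{\nu!}{m_k}.
\end{equation}
Indeed, only large $k$ need to be considered, and then we apply
\eqref{eqn:polar} and \eqref{eqn:shift}, after bounding $(1+|w|)^\tau$ by
$|w|^\tau$ if $\tau\le0$, and by $2^\tau(1+|w|^\tau)$ if $\tau>0$.

If $b=\sum_\nu b_\nu w^\nu$ belongs to $F^\infty_{\kappa,\rho}$ for some
$\kappa<2\gamma$, then the integral $\langle w^\nu,b\rangle_\gamma$ converges
absolutely, and the orthogonality on spheres gives
\begin{equation}\label{eqn:coeff}
\langle w^\nu,b\rangle_\gamma=\overline{b_\nu}\,\|w^\nu\|^2_{F^2_\gamma}.
\end{equation}
The next lemma will let us pass from the monomials to all of $E$.

\begin{lem}\label{lem:taylor}
The Taylor series of any $h\in E$ converges absolutely to $h$ in every space
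$F^p_{\alpha,\rho}$, $1\le p\le\infty$, $\alpha>0$, $\rho\in\R$.
\end{lem}

\begin{proof}
Cauchy's inequalities give
\[
|h_\nu w^\nu|\le2^{-|\nu|}\max_{|v|\le2|w|}|h(v)|
\le C\,2^{-|\nu|}e^{C|w|^\ell},
\]
with $C$ depending on $h$, and $e^{C|w|^\ell}\in L^p_{\alpha,\rho}$.
\end{proof}

\subsection{The exponentials}\quad\par

The norm of an exponential is found by Laplace's method. Let
$u^*:=\ell|u|^{2\ell-2}u$, which is half the gradient of $|w|^{2\ell}$ at $u$.
Note that $u\mapsto u^*$ is a bijection of $\C^n$.

\begin{lem}\label{lem:exp}
If $1\le p\le\infty$, $\alpha>0$ and $\rho\in\R$, then
\[
\|e_{\alpha u^*}\|_{F^p_{\alpha,\rho}}
\simeq(1+|u|)^{\rho-2n(\ell-1)/p}\,e^{\frac\alpha2(2\ell-1)|u|^{2\ell}}
\qquad(u\in\C^n).
\]
\end{lem}

\begin{proof}
For $|u|\le1$ we have
$e^{-\alpha\ell|w|}\le|e_{\alpha u^*}(w)|\le e^{\alpha\ell|w|}$, and both sides
are comparable to $1$. Let $|u|>1$, and consider the Taylor remainder
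\[
D(w):=|w|^{2\ell}-|u|^{2\ell}-2\Re\bigl((w-u)\overline{u^*}\bigr).
\]
In terms of the variable $v$ defined by $w=u+|u|^{1-\ell}v$, we have
\[
|e_{\alpha u^*}(w)|\,(1+|w|)^\rho e^{-\frac\alpha2|w|^{2\ell}}
=(1+|u|)^\rho\,e^{\frac\alpha2(2\ell-1)|u|^{2\ell}}\,G(v),
\]
where $G(v):=\bigl(\frac{1+|w|}{1+|u|}\bigr)^\rho e^{-\frac\alpha2D(w)}$.
As $dV(w)=|u|^{-2n(\ell-1)}dV(v)$, we must show that
$\|G\|_{L^p(dV)}\simeq1$.

Since $|w-u|\le|v|$, the first factor of $G$ lies between $(1+|v|)^{-|\rho|}$
and $(1+|v|)^{|\rho|}$. The convexity of $x\mapsto x^\ell$ gives
$|w|^{2\ell}-|u|^{2\ell}\ge\ell|u|^{2\ell-2}(|w|^2-|u|^2)$, whence
\[
D(w)\ge\ell|u|^{2\ell-2}|w-u|^2\ge|v|^2.
\]
On the other hand, the second derivatives of $|w|^{2\ell}$ are
$O(|u|^{2\ell-2})$ on the ball $|w-u|\le\frac12$, so Taylor's formula shows
that $D(w)\lesssim1$ for $|v|\le\frac12$. Thus
$G(v)\le(1+|v|)^{|\rho|}e^{-\frac\alpha2|v|^2}$ for all $v$, and
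$G(v)\gtrsim1$ for $|v|\le\frac12$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:decomp}}\label{sec:decomp}

We use Bernstein's theorem in the following form.

\begin{thm}[{\cite[Section XIII.4]{Fe}}]
If $\psi\in C^\infty(0,\infty)$ and $(-1)^j\psi^{(j)}\ge0$ for all $j\in\N$,
then there is a positive measure $\sigma$ on $[0,\infty)$ such that
$\psi(s)=\int e^{-sx}\,d\sigma(x)$ for all $s>0$.
\end{thm}

\begin{proof}[Proof of \eqref{eqn:moments}]
The theorem applies to $\psi(s)=e^{-s^{1/\ell}}$: since $\ell\ge1$, the
operator $-d/ds$ preserves the set of linear combinations with non-negative
coefficients of the functions $s^{-c}\psi(s)$, $c\ge0$. The resulting measure
$\sigma$ has no mass at $0$, because $\psi(s)\to0$ as $s\to\infty$. For $q>0$,
Tonelli's theorem gives
\[
\Gamma(q)\int_0^\infty x^{-q}\,d\sigma(x)
=\int_0^\infty s^{q-1}e^{-s^{1/\ell}}ds=\ell\,\Gamma(\ell q).
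\]
Let $\mu$ be the image of $\frac1{n!}(\gamma/x)^{n/\ell}d\sigma(x)$ under the
map $x\mapsto t=(\gamma/x)^{1/\ell}$. Taking $q=(n+k)/\ell$, we get
$\int_0^\infty t^k\,d\mu(t)=m_k$, which by \eqref{eqn:mk} is
\eqref{eqn:moments}. The formula for $K_\gamma$ follows by termwise
integration, since the series defining $K_\gamma$ converges absolutely.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:factor}]
Choose $u$ with $\zeta=2\gamma u^*$, so that $\theta\zeta=\alpha u^*$ and
$(1-\theta)\zeta=\beta u^*$. By Lemma \ref{lem:exp}, both sides of
\eqref{eqn:factor} are comparable to
\[
(1+|u|)^{\tau-2n(\ell-1)}\,e^{\gamma(2\ell-1)|u|^{2\ell}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eqn:average}]
Since $|e_\zeta|=|e_{\zeta/2}|^2$, a unitary change of variables and
Parseval's identity yield
\begin{equation}\label{eqn:parseval}
\|e_\zeta\|_{F^1_{2\gamma,\tau}}
=\bigl\|e^{|\zeta|w_1/2}\bigr\|^2_{F^2_{\gamma,\tau/2}}
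=\sum_{k=0}^\infty\frac{|\zeta|^{2k}}{4^k(k!)^2}\,
\|w_1^k\|^2_{F^2_{\gamma,\tau/2}}.
\end{equation}
We put $\zeta=tz$, integrate term by term and use \eqref{eqn:weighted}:
\[
\int_0^\infty\|e_{tz}\|_{F^1_{2\gamma,\tau}}\,d\mu(t)
\lesssim\sum_{k=0}^\infty(1+k)^{\frac\tau{2\ell}}\,
\frac{|z|^{2k}}{4^k\,k!}\,\frac{m_{2k}}{m_k}.
\]
By \eqref{eqn:double}, with $(y,c)=(k,n)$ and with
$(y,c)=(\frac k\ell,\frac n\ell)$,
\[
\frac{m_{2k}}{m_k}
=\gamma^{k/\ell}\,\frac{\Gamma(2k+n)}{\Gamma(k+n)}\,
\frac{\Gamma\bigl(\frac{k+n}\ell\bigr)}{\Gamma\bigl(\frac{2k+n}\ell\bigr)}
\simeq\Bigl(\frac\gamma4\Bigr)^{k/\ell}\frac{4^k\,k!}{\Gamma(1+k/\ell)}.
\]
So the last sum is comparable to the one in Lemma \ref{lem:series}, with
$s=\frac\tau{2\ell}$ and $x=\frac\gamma4|z|^{2\ell}$, and \eqref{eqn:average}
follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:weak}}
\label{sec:main}

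\subsection{Proof of Theorem \ref{thm:main}}\quad\par

By Lemma \ref{lem:taylor}, two linear functionals on $E$ which agree on the
monomials are equal, provided that each is continuous for the norm of some
Fock-Sobolev space. This applies to $\langle\cdot,b\rangle_\gamma$ for
$b\in F^\infty_{\gamma/2,-\tau}$, and to $\langle\cdot,\varphi\rangle_\gamma$
for $\varphi\in L^\infty_{0,-\tau}$, which are continuous on
$F^1_{3\gamma/2,\tau}$ and on $F^1_{2\gamma,\tau}$, respectively.

Suppose first that (1) holds. Then $L:=\Lambda(\cdot,1)$ is continuous for the
norm of $F^p_{\alpha,\rho}$, so, by Lemma \ref{lem:taylor}, its conjugate
Fourier-Laplace transform
\[
B(\zeta):=\overline{L(e_\zeta)}
=\sum_{\nu\in\N^n}\overline{L(w^\nu)}\,\frac{\zeta^\nu}{\nu!}
\]
is entire. The Hankel property and \eqref{eqn:factor} give
\[
|B(\zeta)|=|\Lambda(e_{\theta\zeta},e_{(1-\theta)\zeta})|
\lesssim\|\Lambda\|\,\|e_\zeta\|_{F^1_{2\gamma,\tau}}.
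\]
Define
\[
b(z):=\int_0^\infty B(tz)\,d\mu(t).
\]
By \eqref{eqn:parseval}, $\|e_\zeta\|_{F^1_{2\gamma,\tau}}$ is an increasing
function of $|\zeta|$. Hence \eqref{eqn:average} provides, for $z$ in any
ball, a $\mu$-integrable majorant of $|B(tz)|$ independent of $z$. Therefore
$b$ is entire, it can be differentiated under the integral sign and, again by
\eqref{eqn:average},
\begin{equation}\label{eqn:necessity}
\|b\|_{F^\infty_{\gamma/2,-\tau}}\lesssim\|\Lambda\|.
\end{equation}
By \eqref{eqn:moments}, its Taylor coefficients are
$b_\nu=\overline{L(w^\nu)}/\|w^\nu\|^2_{F^2_\gamma}$. In view of
\eqref{eqn:coeff}, $L$ and $\langle\cdot,b\rangle_\gamma$ agree on the
monomials, and so on $E$. Thus
$\Lambda(f,g)=L(fg)=\langle fg,b\rangle_\gamma$, which is (2).

Suppose now that (2) holds, and put
\[
b^\sharp(w):=2^{n/\ell}\,b(2^{1/\ell}w),\qquad
\varphi(w):=b^\sharp(w)\,e^{-\gamma|w|^{2\ell}}.
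\]
Since $\frac\gamma4|2^{1/\ell}w|^{2\ell}=\gamma|w|^{2\ell}$, we have
\[
\|\varphi\|_{L^\infty_{0,-\tau}}=\|b^\sharp\|_{F^\infty_{2\gamma,-\tau}}
\simeq\|b\|_{F^\infty_{\gamma/2,-\tau}}.
\]
By \eqref{eqn:coeff} and \eqref{eqn:mk}, applied to both $2\gamma$ and
$\gamma$,
\[
\langle w^\nu,\varphi\rangle_\gamma
=\langle w^\nu,b^\sharp\rangle_{2\gamma}
=2^{(n+|\nu|)/\ell}\,\overline{b_\nu}\,\|w^\nu\|^2_{F^2_{2\gamma}}
=\overline{b_\nu}\,\|w^\nu\|^2_{F^2_\gamma}
=\langle w^\nu,b\rangle_\gamma.
\]
Consequently $\langle\cdot,\varphi\rangle_\gamma=\langle\cdot,b\rangle_\gamma$
on $E$, and $\widetilde\Lambda(f,g)=\langle fg,\varphi\rangle_\gamma$ extends
$\Lambda$. For $f\in L^p_{\alpha,\rho}$ and $g\in L^{p'}_{\beta,\eta}$,
H\"older's inequality gives
\[
|\widetilde\Lambda(f,g)|
\le\|\varphi\|_{L^\infty_{0,-\tau}}\|fg\|_{L^1_{2\gamma,\tau}}
\le\|\varphi\|_{L^\infty_{0,-\tau}}
\|f\|_{L^p_{\alpha,\rho}}\|g\|_{L^{p'}_{\beta,\eta}},
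\]
which proves (1).

Finally, \eqref{eqn:coeff} shows that $\Lambda$ determines $b$. So
\eqref{eqn:necessity} is valid for the symbol in (2), and
\[
\|b\|_{F^\infty_{\gamma/2,-\tau}}\lesssim\|\Lambda\|
\le\|\widetilde\Lambda\|\le\|\varphi\|_{L^\infty_{0,-\tau}}
\lesssim\|b\|_{F^\infty_{\gamma/2,-\tau}}.
\]
The proof is complete.\qed

\subsection{Proof of Corollary \ref{cor:weak}}\quad\par

This is the usual Hahn-Banach argument. Both weak products embed in
$F^1_{2\gamma,\tau}$, by H\"older's inequality. For $h\in E$, let $N(h)$ be the
infimum of $\sum_j\|f_j\|_{F^p_{\alpha,\rho}}\|g_j\|_{F^{p'}_{\beta,\eta}}$
over the finite representations $h=\sum_jf_jg_j$ with $f_j,g_j\in E$. Then $N$
is a seminorm on $E$, so, given $h\in E$, there is a linear functional $L$ on
$E$ with $|L|\le N$ and $L(h)=N(h)$. The Hankel form $(f,g)\mapsto L(fg)$ has
norm at most one, and Theorem \ref{thm:main}, with the bound for $\varphi$
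obtained above, gives
\[
N(h)=\langle h,\varphi\rangle_\gamma\lesssim\|h\|_{F^1_{2\gamma,\tau}}.
\]

Now let $h\in F^1_{2\gamma,\tau}$. The map $t\mapsto h(e^{it}\,\cdot)$ is
continuous into $F^1_{2\gamma,\tau}$, so its Fej\'er means at $t=0$, which are
polynomials, converge to $h$. Hence $h=\sum_kh_k$, for some polynomials $h_k$
with $\sum_k\|h_k\|_{F^1_{2\gamma,\tau}}\le2\|h\|_{F^1_{2\gamma,\tau}}$.
Decomposing each $h_k$, we obtain
\[
h=\sum_jf_jg_j,\qquad
\sum_j\|f_j\|_{F^p_{\alpha,\rho}}\|g_j\|_{F^{p'}_{\beta,\eta}}
\lesssim\|h\|_{F^1_{2\gamma,\tau}},
\]
with $f_j,g_j\in E$. Since $E\subset\mathfrak f^\infty_{\beta,\eta}$ by Lemma
\ref{lem:taylor}, both identities follow.\qed

\end{document}
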